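\documentclass[twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kelvin-Voigt damping and regularity]{Decay rates for Kelvin-Voigt damped wave equations: the sharp regularity of the damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
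We determine how smooth a Kelvin-Voigt damping coefficient must be for geometric control to imply exponential decay. The class $C^{1,1}(\overline\Omega)$ is sufficient, however the coefficient vanishes, and no weaker modulus of continuity of the gradient is. Sufficiency follows from a more general theorem, which covers semiconvex coefficients and gives the optimal rate for coefficients vanishing like a power of the distance to a hypersurface. For $C^s$ coefficients, $0\leq s<2$, we improve the known rates under geometric control. Under the multiplier condition we show that the optimal growth exponent of the resolvent is $\max\{\frac{2-s}{2+s},\frac{3(1-s)}{2}\}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the influence of the regularity of the damping on the decay of Kelvin-Voigt damped waves. Let $\overline\Omega$ be a smooth compact connected Riemannian manifold of dimension $d\geq1$, with interior $\Omega$, nonempty boundary and outward unit normal $\nu$. We regard it as a domain in a closed manifold $\tO$. Given a bounded Borel function $a\geq0$, consider
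\begin{equation}\label{damped}
\left\{\begin{aligned}
&\partial_t^2u-\Delta u-\dv(a(x)\nabla\partial_tu)=0,\qquad u|_{\partial\Omega}=0,\\
&(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\mathcal H=H^1_0(\Omega)\times L^2(\Omega).
\end{aligned}\right.
\end{equation}
This problem defines a contraction semi-group on $\mathcal H$, generated by
$$\A(u_0,u_1)=\big(u_1,\Delta u_0+\dv(a\nabla u_1)\big),\qquad D(\A)=\{U\in H_0^1\times H_0^1:\A U\in\mathcal H\}.$$
The energy is $E(t)=\int_\Omega(|\nabla u|^2+|\partial_tu|^2)$. We say that $(R_\gamma)$ holds if $\A$ has no spectrum on $i\R$ and
$$\|(\A-i\lambda)^{-1}\|_{\mathcal L(\mathcal H)}\leq C(1+|\lambda|)^\gamma,\qquad\lambda\in\R.$$
By \cite{Pr}, $(R_0)$ is equivalent to exponential decay. By \cite{BT}, for $\gamma>0$, $(R_\gamma)$ is equivalent to
$$E(t)\leq C(1+t)^{-2/\gamma}\|(u_0,u_1)\|_{D(\A)}^2.$$
We always assume that $a\geq\delta>0$ on a nonempty relatively open set $\omega\subset\overline\Omega$. The geometric control condition reads as follows.
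\begin{itemize}
\item[(GCC)] Every maximal generalized geodesic, in the sense of \cite{MS,BDL}, meets $\omega$.
\end{itemize}

Under (GCC), Burq and Sun \cite{BS} proved exponential decay when
\begin{equation}\label{old}
a\in C^1(\overline\Omega),\qquad|\nabla a|\leq Ca^{1/2};
\end{equation}
see \cite{LR,Te,BC} for earlier results. For $a$ merely bounded, Burq \cite{Bu} obtained $(R_2)$; see also \cite{NNW}. For a jump across a smooth hypersurface disjoint from $\partial\Omega$, the optimal exponent in dimension $d\geq2$ is $1$ by \cite{BS2}, where the case of $C^s$ coefficients, $0<s<2$, is raised as a question. For a string with $a=x_+^\alpha$, the decay is exponential if $\alpha\geq1$, and otherwise $(R_\gamma)$ holds with $\gamma=\frac{1-\alpha}{2-\alpha}$; see \cite{LZ,HLZ}.

Condition \eqref{old} implies $a(x)\leq C(a(y)+\dist(x,y)^2)$ for all $x,y$. We shall need this only for $y$ on one side of $x$. For $0\leq\alpha\leq1$, consider the following hypotheses.
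\begin{itemize}
\item[(A$_\alpha$)] For all $x,y\in\Omega$, $a(x)\leq C(a(y)+\dist(x,y)^\alpha)$.
\item[(B)] There exist $C$ and a small $R_0>0$ such that every $x\in\Omega$ lies on the boundary of a geodesic ball $B_x\subset\tO$ of radius $R_0$ with
$$a(x)\leq C\big(a(y)+\dist(x,y)^2\big)\qquad\text{for all }y\in B_x\cap\Omega.$$
\end{itemize}

\begin{theo}\label{thm1}
Assume {\rm(GCC)}, {\rm(A$_\alpha$)} and {\rm(B)}. Then $(R_{1-\alpha})$ holds. In particular, if $\alpha=1$, there exist $C,c>0$ such that all solutions of \eqref{damped} satisfy
$$E(t)\leq Ce^{-ct}E(0),\qquad t\geq0.$$
\end{theo}

The case $\alpha=1$ contains \eqref{old}, all nonnegative $a\in C^{1,1}(\overline\Omega)$, and coefficients vanishing linearly on a hypersurface (Remark \ref{examples}). Hypothesis (B) cannot be removed, even for $C^1$ coefficients. In the next statement, $\varpi$ is a concave increasing modulus of continuity, and $C^{1,\varpi}$ is the space of $C^1$ functions with $|\nabla a(x)-\nabla a(y)|\leq C\varpi(|x-y|)$.

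\begin{theo}\label{thm2}
Let $\Omega$ be any smooth bounded domain of $\R^d$. The following are equivalent.
\begin{enumerate}
\item The energy decays exponentially for every nonnegative $a\in C^{1,\varpi}(\overline\Omega)$ satisfying {\rm(GCC)}.
\item $\varpi(t)=O(t)$ as $t\to0$, that is, $C^{1,\varpi}=C^{1,1}$.
\end{enumerate}
\end{theo}

Below this threshold the decay is polynomial. Set $\Lambda^0=L^\infty$, $\Lambda^s=C^{0,s}(\overline\Omega)$ for $0<s\leq1$, and $\Lambda^s=C^{1,s-1}(\overline\Omega)$ for $1<s<2$. We shall also use the multiplier condition:
\begin{itemize}
\item[(M)] There is a smooth real vector field $X$ on $\overline\Omega$ with $X\cdot\nu\leq0$ on $\partial\Omega$, and $\nabla_\xi X\cdot\xi>0$ for all $x\in\overline\Omega\setminus\omega$ and all tangent vectors $\xi\neq0$ at $x$.
\end{itemize}
It always holds if $d=1$. It holds if $\Omega\subset\R^d$ and $\omega$ contains the closure of $\{x\in\partial\Omega:(x-x_0)\cdot\nu>0\}$, as one sees by cutting off $x-x_0$ inside $\omega$.

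\begin{theo}\label{thm3}
Let $0\leq s<2$ and $0\leq a\in\Lambda^s$.
\begin{enumerate}
\item Under {\rm(GCC)}, $(R_\gamma)$ holds for some $\gamma<2-s$.
\item Under {\rm(M)}, $(R_{\gamma(s)})$ holds with
$$\gamma(s)=\frac{3(1-s)}2\quad\text{if }s\leq\frac23,\qquad\gamma(s)=\frac{2-s}{2+s}\quad\text{if }s\geq\frac23.$$
\end{enumerate}
\end{theo}

Thus the bound $(R_2)$ of \cite{Bu} is never optimal in our smooth setting. Under (M), the energy is $O(t^{-4/3})$ for bounded coefficients and $O(t^{-6})$ for Lipschitz ones. The exponents $\gamma(s)$ and $1-\alpha$ cannot be lowered:

\begin{theo}\label{thm4}
Let $\Omega$ be any smooth bounded domain of $\R^d$.
\begin{enumerate}
\item Let $0\leq s<2$, and let $\theta(\lambda)>0$ tend to $0$ as $\lambda\to+\infty$. There exists $0\leq a\in\Lambda^s$, satisfying {\rm(GCC)} and {\rm(M)}, such that
$$\limsup_{\lambda\to+\infty}\frac{\|(\A-i\lambda)^{-1}\|}{\theta(\lambda)\lambda^{\gamma(s)}}=+\infty.$$
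\item Let $d\geq2$, $0\leq\alpha<1$, $\overline B(x_0,2\rho)\subset\Omega$ and $a=(|x-x_0|-\rho)_+^\alpha$. Then
$$\limsup_{\lambda\to+\infty}\lambda^{\alpha-1}\|(\A-i\lambda)^{-1}\|>0.$$
\end{enumerate}
\end{theo}

Here and below, $\varphi_+^0$ denotes the indicator function of $\{\varphi>0\}$.

The upper bounds follow the scheme of \cite{BS}: we argue by contradiction (Section \ref{sec2}) and show that the damping term does not contribute to the transport equation of a semi-classical measure. The commutator estimates for $a^{1/2}$ used in \cite{BS} are not available here. In Section \ref{sec3} we truncate the flux where $a$ is large and then regularize the solution. In Section \ref{sec4} we derive the transport equation using only differential operators, which reduces everything to weighted bounds for derivatives of the solution. These bounds are proved in Section \ref{sec5} under (B), and in Section \ref{sec6} for H\"older coefficients. In Section \ref{sec7} we obtain the lower bounds. There, thin layers of damping placed near the critical points of a standing wave confine it while absorbing very little. The appendix contains two inequalities used along the way.

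\begin{rema}\label{examples}
Hypotheses (A$_\alpha$) and (B) are stable under finite sums, and under replacing $a$ by any $\tilde a$ with $C^{-1}a\leq\tilde a\leq Ca$. They hold in the following cases.
\begin{itemize}
\item[(i)] $a^{1/2}$ is Lipschitz, with $\alpha=1$. This includes \eqref{old}.
\item[(ii)] $a$ is the restriction of a function which is semiconvex near $\overline\Omega$ (locally, convex plus smooth), with $\alpha=1$. This includes $C^{1,1}(\overline\Omega)$, and in particular $1-|x|^2$ on the unit ball, which is noted in \cite{BS} to violate \eqref{old}.
\item[(iii)] $a=\varphi_+^\kappa$, where $\kappa\geq0$, $\varphi\in C^2(\tO)$ and $d\varphi\neq0$ on $\{\varphi=0\}$, with $\alpha=\min(\kappa,1)$. The interface may meet $\partial\Omega$ in any way.
\end{itemize}
\end{rema}
\begin{proof}
Only (B) needs comment. For a sum, use the ball attached to the term which is largest at $x$. In case (i) any ball works. In case (ii), $a(\exp_xy)\geq a(x)+e\cdot y-C|y|^2$ for some bounded vector $e$, and we place the center of $B_x$ in the direction of $e$. In case (iii), if $\varphi(x)>0$ is small, then $\varphi\geq\varphi(x)$ on a small ball centered in the direction of $\nabla\varphi(x)$. At the other points any small ball works.
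\end{proof}

\begin{rema}
One question is left open. When (GCC) holds but (M) does not, we do not determine the optimal exponent for the whole class $\Lambda^s$, $s<2$.
\end{rema}

\section{Contradiction argument}\label{sec2}

We write $\nabla_h=h\nabla$, $\dv_h=h\dv$ and $\Delta_h=h^2\Delta$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\|w\|_N=\sum_{k\leq N}\|\nabla_h^kw\|$. The corresponding spaces on $\tO$ or $\partial\Omega$ are denoted by $H^N_h$. Constants in $\lesssim$ may depend on orders of differentiation, but not on $h$ or on the parameters $t,\rho$ of Sections \ref{sec3} and \ref{sec6}. Put
$$b=a/h,\qquad b_t=\min(b,t),\qquad P_h=-\dv_h(1+ib)\nabla_h-1.$$
The following reduction is standard \cite{Bu,BS}.

\begin{lemma}\label{reduction}
The operator $P_h:H^1_0\to H^{-1}$ is invertible, $\A$ has no spectrum on $i\R$, and for $0<h\leq1$,
$$h\|P_h^{-1}\|_{\mathcal L(L^2)}\leq\|(\A\mp ih^{-1})^{-1}\|\lesssim h\big(1+\|P_h^{-1}\|_{\mathcal L(L^2)}\big).$$
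\end{lemma}
\begin{proof}
By Lax-Milgram, $G=(P_h+2)^{-1}$ is uniformly bounded from $H^{-1}$ to $H^1_0$ for the semi-classical norms. Hence $P_h$ is Fredholm of index $0$. If $P_hu=0$, then $a\nabla u=0$, so $(\Delta_h+1)u=0$. Thus $u=0$ on $\omega$, and $u=0$ by unique continuation.

The equation $(\A-ih^{-1})(u_0,u_1)=(f_0,f_1)$ is equivalent to
$$u_0=ih(f_0-u_1),\qquad P_hu_1=-ihf_1-h^2\Delta f_0.$$
Taking $f_0=0$ gives the first inequality. The second follows from $P_h^{-1}=G+2G^2+4GP_h^{-1}G$. Negative frequencies are obtained by conjugation, and $\A$ is invertible because $\Delta:H^1_0\to H^{-1}$ is.
\end{proof}

If $(R_\gamma)$ fails for some $\gamma\geq0$, there are therefore a sequence $h\to0$ and functions $u=u_h\in H^1_0$ with
\begin{equation}\label{seq}
\|u\|=1,\qquad P_hu=f,\qquad\D:=\|f\|=o(h^{1+\gamma}).
\end{equation}
The imaginary part of $(P_hu,u)$ gives
\begin{equation}\label{diss}
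\int_\Omega b|\nabla_hu|^2\leq\D.
\end{equation}
In Sections \ref{sec3}--\ref{sec6} we assume (A$_\alpha$) and \eqref{seq} with $\gamma\geq1-\alpha$, so that
\begin{equation}\label{TD}
T\D=o(h),\qquad\text{where }T=h^{\alpha-1}.
\end{equation}

\section{A priori estimates}\label{sec3}

For $1\leq t\leq T$ let $r_t=(t/T)^{1/\alpha}$. When $\alpha=0$ we only use $t=T$, and set $r_T=1$. In \cite{BS} the solution is cut off at the level $b\sim1$. We cut off the flux instead, at a variable level.

\begin{lemma}\label{trunc}
One can write $(\Delta_h+1)u=f_t+F_t+\dv_h\tau_t$, where $F_t=0$ a.e.\ on $\{b\leq t\}$ and
$$\|f_t\|\leq\D,\qquad|\tau_t|\lesssim b_t|\nabla_hu|,\qquad\|\tau_t\|+r_t\|F_t\|\lesssim(t\D)^{1/2}.$$
\end{lemma}
\begin{proof}
Let $\chi=\big(1-\dist(\cdot,\{b\leq t\})/(hr_t)\big)_+$, with $\chi=0$ if the set is empty. Then $|\nabla_h\chi|\leq r_t^{-1}$, and $b>t$ where $\chi<1$. By (A$_\alpha$), $b\lesssim t+Tr_t^\alpha=2t$ where $\chi>0$.

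The flux $\sigma=(1+ib)\nabla_hu$ satisfies $\dv_h\sigma=-u-f$. Computing $\dv_h(\chi\sigma)$ gives the decomposition, with
$$f_t=-\chi f,\qquad F_t=(1-\chi)u+\nabla_h\chi\cdot\sigma,\qquad\tau_t=(1-\chi-i\chi b)\nabla_hu.$$
The pointwise bound on $\tau_t$ follows, and with \eqref{diss} it gives the bound on $\|\tau_t\|$. Since $\nabla\chi=0$ a.e.\ outside $\{0<\chi<1\}$, we also get $\|\nabla_h\chi\cdot\sigma\|\lesssim r_t^{-1}(t\D)^{1/2}$.

Finally, multiply $\dv_h\sigma=-u-f$ by $(1-\chi)^2\overline u$, integrate and take real parts. The term $i\int b(1-\chi)^2|\nabla_hu|^2$ drops out, so
$$\|(1-\chi)u\|^2\leq\D+\big(2\|\nabla_h\chi\cdot\sigma\|+\D\big)\|(1-\chi)u\|.$$
This gives the bound on $F_t$.
\end{proof}

Fix a real $\psi\in C_c^\infty(\R)$ equal to $1$ near $1$, and let $\Psi=\psi(-\Delta_h)$, with Dirichlet conditions. By elliptic regularity, $\|w\|_{N+2}\lesssim\|\Delta_hw\|_N+\|w\|$ for $w\in H^1_0$. Hence $\Psi$ is uniformly bounded from $H_h^{-1}(\Omega)$ to every $H_h^N(\Omega)$, and
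\begin{equation}\label{ell}
\|(1-\Psi)w\|_2\lesssim\|(\Delta_h+1)w\|,\qquad w\in H^2\cap H_0^1.
\end{equation}
We set
$$v=\Psi u,\qquad g=(\Delta_h+1)v,\qquad F=F_T,\qquad\tau=\tau_T.$$

\begin{lemma}\label{regul}
For every $N$,
\begin{equation}\label{vg}
\|v\|_N\lesssim1,\qquad\|g\|_N+\|u-v\|_1\lesssim(T\D)^{1/2},\qquad\int b_T|\nabla_hv|^2\lesssim T^2\D.
\end{equation}
Moreover, for each $t$ there exists $v_t\in H^2\cap H^1_0$ such that
\begin{equation}\label{vt}
\|v_t-v\|_2\lesssim r_t^{-1}(t\D)^{1/2},\qquad\int b_t|\nabla_hv_t|^2\lesssim t^2\D.
\end{equation}
\end{lemma}
\begin{proof}
The bounds on $\|v\|_N$ and $\|g\|_N$ follow from Lemma \ref{trunc} and the mapping properties of $\Psi$. Let $z\in H^1_0$ solve $(1-\Delta_h)z=\dv_h\tau_t$, and put $v_t=u+z$. Then
$$\|z\|_1\lesssim(t\D)^{1/2},\qquad(\Delta_h+1)v_t=f_t+F_t+2z,\qquad v_t-v=(1-\Psi)v_t+\Psi z.$$
Now \eqref{ell} and \eqref{diss} give \eqref{vt}. Taking $t=T$ gives the rest of \eqref{vg}.
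\end{proof}

Near $\partial\Omega$ we use normal geodesic coordinates $(x',x_d)$, with $x_d>0$ in $\Omega$. For a function $\varphi$ on $\partial\Omega$, let $\mathcal E\varphi=\zeta(x_d/h)\varphi(x')$, where $\zeta\in C_c^\infty(\R)$ and $\zeta(0)=1$. Then
\begin{equation}\label{trace}
\|\mathcal E\varphi\|_N\lesssim h^{1/2}\|\varphi\|_{H^N_h(\partial\Omega)},\qquad h^{1/2}\|w\|_{H^N_h(\partial\Omega)}\lesssim\|w\|_{N+1}.
\end{equation}
Let $\underline v$ be the extension of $v$ by $0$ to $\tO$, and define
$$V=\psi(-h^2\Delta_{\tO})\underline v,\qquad v_\nu=h\partial_\nu v|_{\partial\Omega},\qquad\Theta=h^{1/2}\big(1+\|v_\nu\|_{L^2(\partial\Omega)}\big).$$
The function $V$ is bounded in every $H^N_h(\tO)$. We do not know yet that $v_\nu$ is bounded.

\begin{lemma}\label{ext}
For every $N$,
$$\|\underline v-V\|_{H^1_h(\tO)}+\|(\Delta_h+1)V\|_{H^N_h(\tO)}+\|v-V\|_N+h^{1/2}\|v_\nu\|_{H^N_h(\partial\Omega)}\lesssim\Theta.$$
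\end{lemma}
\begin{proof}
We have $(\Delta_h+1)\underline v=\underline g-hv_\nu\delta_{\partial\Omega}$. By \eqref{TD}, \eqref{vg} and \eqref{trace}, this is $O(\Theta)$ in $H_h^{-1}(\tO)$. The first two bounds follow from the spectral theorem.

In local coordinates, up to an $O(h^\infty)$ error, the semi-classical Fourier transform of a localization of $V$ is supported in a fixed compact set \cite[Chapter 14]{Zw}. The same is then true of the traces $\varphi=V|_{\partial\Omega}$ and $\varphi=h\partial_\nu V|_{\partial\Omega}$, so both satisfy
\begin{equation}\label{bern}
\|\varphi\|_{H^N_h(\partial\Omega)}\lesssim\|\varphi\|_{L^2(\partial\Omega)}+1.
\end{equation}
Since $V|_{\partial\Omega}=(V-v)|_{\partial\Omega}$, \eqref{trace} and \eqref{bern} show that $\|\mathcal E(V|_{\partial\Omega})\|_N\lesssim\Theta$. Elliptic regularity for $v-V+\mathcal E(V|_{\partial\Omega})\in H_0^1$ then gives the third bound, by induction on $N$. It follows that $v_\nu-h\partial_\nu V=O(h^{-1/2}\Theta)$ in every $H^N_h(\partial\Omega)$, and \eqref{bern} gives the last bound.
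\end{proof}

\section{Semi-classical measures, propagation up to the boundary}\label{sec4}

\subsection{The commutator identity}
Let $\mathcal Q$ be the set of differential operators in $hD_x$, with smooth coefficients depending polynomially on $h$, which near $\partial\Omega$ have the form
$$Q=Q_0+Q_1hD_{x_d},\qquad Q_0,Q_1\text{ tangential}.$$
This set is stable under formal adjoints. Let $\mathcal Q'\subset\mathcal Q$ consist of the formally self-adjoint operators $\frac hi(X+\frac12\dv X)$, where $X$ is a smooth real vector field. The contribution of the damping is measured by
$$I(Q)=\int_\Omega\big(|F||Qv|+|\tau||\nabla_hQv|\big).$$
By Lemma \ref{trunc}, \eqref{diss} and the Cauchy-Schwarz inequality,
\begin{equation}\label{IQ}
I(Q)^2\lesssim\D\int_\Omega b_T\big(|Qv|^2+|\nabla_hQv|^2\big).
\end{equation}

\begin{lemma}\label{comm}
For $Q\in\mathcal Q$,
$$\Big|\frac ih\big([-\Delta_h,Q]v,v\big)+(Q_1v_\nu,v_\nu)_{L^2(\partial\Omega)}\Big|\leq\frac{I(Q)+I(Q^*)}h+o(h^{-1/2}\Theta).$$
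\end{lemma}
\begin{proof}
On $\partial\Omega$ we have $v=0$ and $Qv=iQ_1v_\nu$. Since $Q$ contains at most one normal derivative, $(Qg,v)=(g,Q^*v)$. Green's formula therefore gives
$$\frac ih\big([-\Delta_h,Q]v,v\big)+(Q_1v_\nu,v_\nu)_{L^2(\partial\Omega)}=\frac ih\big((g,Q^*v)-(Qv,g)\big).$$
Let $y=Qv$ and $y_0=\mathcal E(y|_{\partial\Omega})$. By Lemma \ref{ext}, $\|y_0\|_2\lesssim\Theta$. Also $(\Delta_h+1)y=Qg+[\Delta_h,Q]v$ is $O(\Theta)$ in $L^2$. Applying \eqref{ell} to $y-y_0$, we get $\|y-\Psi y\|_1\lesssim\Theta$. Now
$$(g,y)=(f_T+F,\Psi y)-(\tau,\nabla_h\Psi y).$$
Hence, by \eqref{TD},
$$|(g,y)|\leq I(Q)+C\D+C(T\D)^{1/2}\Theta=I(Q)+o(h^{1/2}\Theta).$$
The same argument applies to $Q^*$.
\end{proof}

\subsection{Propagation of the support}
Let $p=|\xi|^2-1$. For $(x',\xi')\in T^*\partial\Omega$ with $|\xi'|\leq1$, put $\xi_d^\pm=\pm(1-|\xi'|^2)^{1/2}$ and
$$q^\flat(x',\xi')=\frac{q(x',0,\xi',\xi_d^+)-q(x',0,\xi',\xi_d^-)}{\xi_d^+-\xi_d^-}.$$
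When $|\xi'|=1$ this means $\partial_{\xi_d}q(x',0,\xi',0)$. We use the main theorem of Burq, Dehman and Le Rousseau \cite{BDL}.

\begin{theo*}[\cite{BDL}]
Let $\mu$ and $\mu_\partial$ be finite nonnegative measures, supported respectively in $\{x\in\overline\Omega,\ |\xi|=1\}\subset T^*\tO$ and in $\{|\xi'|\leq1\}\subset T^*\partial\Omega$. Assume that
\begin{equation}\label{GL}
\langle\mu,H_pq\rangle=-\langle\mu_\partial,q^\flat\rangle\qquad\text{for all }q\in C_c^\infty(T^*\tO).
\end{equation}
Then $\supp\mu$ is a union of maximal generalized bicharacteristics.
\end{theo*}

The statement in \cite{BDL} concerns the wave operator. The form above is obtained, as in \cite{BS}, by taking the product of both measures with $dt$ and with the Dirac mass at time frequency $1$. Equation \eqref{GL} goes back to \cite{GL}; see also \cite{BL}.

\begin{prop}\label{criterion}
If $I(Q)=o(h^{1/2}\Theta)$ for every $Q\in\mathcal Q'$, then {\rm(M)} fails. If this holds for every $Q\in\mathcal Q$, then {\rm(GCC)} fails.
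\end{prop}
\begin{proof}
Apply Lemma \ref{comm} to $Q\in\mathcal Q'$ with $X=-\nu$ on $\partial\Omega$. We obtain
$$\|v_\nu\|_{L^2(\partial\Omega)}^2\leq C+o(1)\big(1+\|v_\nu\|_{L^2(\partial\Omega)}\big).$$
So $\Theta\lesssim h^{1/2}$, and $v_\nu$ is bounded in every $H^N_h(\partial\Omega)$ by Lemma \ref{ext}.

After extracting a subsequence, $V$ and $v_\nu$ have semi-classical measures $\mu$ and $\mu_\partial$. Both can be tested on differential operators, because the sequences are bounded in all the spaces $H^N_h$. By Lemmas \ref{regul} and \ref{ext}, $\mu$ is a probability measure supported in $\{x\in\overline\Omega,\ |\xi|=1\}$. Moreover, for every semi-classical differential operator $B$,
$$(Bv,v)_{L^2(\Omega)}=(BV,V)_{L^2(\tO)}+o(1).$$
Since $b_T\gtrsim T$ on $\omega$, \eqref{vg} and Lemma \ref{ext} show that $\nabla_hV\to0$ in $L^2$ on the open set $\omega\cup(\tO\setminus\overline\Omega)$. Hence $\supp\mu$ has no point over $\omega$. Passing to the limit in Lemma \ref{comm}, we find
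\begin{equation}\label{poly}
\langle\mu,H_pq\rangle=-\langle\mu_\partial,q_1\rangle,
\end{equation}
where $q$ and $q_1$ are the semi-classical principal symbols of $Q$ and $Q_1$. This holds for all $Q$ in $\mathcal Q'$ or in $\mathcal Q$, according to the hypothesis.

Suppose that $X$ satisfies (M), and take $q=X\cdot\xi$. Then $H_pq=2\nabla_\xi X\cdot\xi>0$ on $\supp\mu$, while $q_1=-X\cdot\nu\geq0$. This contradicts \eqref{poly}.

Now assume \eqref{poly} for all $Q\in\mathcal Q$. The choice $q=\zeta(x_d)|\xi'|^{2m}\xi_d$, with $\zeta$ supported near $0$, gives $\int|\xi'|^{2m}d\mu_\partial\leq Cm$ for all $m\geq1$. So $\mu_\partial$ is supported in $\{|\xi'|\leq1\}$.

Let $q$ be polynomial in $\xi$, with coefficients supported in a chart. For an interior chart, \eqref{GL} is just \eqref{poly}. For a boundary chart, Euclidean division in $\xi_d$ gives $q=q_0+q_1\xi_d+\tilde qp$, with $q_0,q_1$ polynomial in $\xi'$. Then $q^\flat=q_1$, and $H_p(\tilde qp)=pH_p\tilde q$ vanishes on $\supp\mu$. So \eqref{GL} holds again.

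Both sides of \eqref{GL} are continuous for the $C^1$ norm on $\{|\xi|\leq2\}$. By polynomial approximation and a partition of unity, \eqref{GL} holds for all $q$. The theorem above then provides a maximal generalized geodesic which avoids $\omega$.
\end{proof}

\section{Damping estimate under the ball condition}\label{sec5}

The idea is that a solution of the Helmholtz equation can be recovered linearly from its values in a slab one wavelength away (Lemma \ref{slab}). Hypothesis (B) supplies such a slab on which the damping is essentially no smaller.

\begin{prop}\label{ball}
Assume {\rm(B)}. Then $\int_\Omega b_T|\nabla_h^kv|^2\lesssim T\Theta^2$ for every $k\geq0$.
\end{prop}
\begin{proof}
By Lemma \ref{ext} we may replace $v$ by $V$. Fix $x\in\Omega$, and take normal coordinates at $x$ whose first axis points to the center of $B_x$. Let
$$W(y)=\zeta_0(hy)V(\exp_x(hy)),\qquad y\in\R^d,$$
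where $\zeta_0$ is a fixed radial cutoff with small support, equal to $1$ near $0$. In the variable $y$, the coefficients of $\Delta_h$ differ from those of the flat Laplacian by $O(h\langle y\rangle)$, together with all their derivatives. The derivatives of $\zeta_0(hy)$ are $O(h)$. Hence Lemma \ref{slab} gives, uniformly in $x$,
\begin{equation}\label{point}
|\nabla_h^kV(x)|^2\lesssim\int_{\Sigma_x}K_h(x,z)|\nabla_hV(z)|^2dz+\int_{\tO}K_h(x,z)e(z)^2dz.
\end{equation}
Here
\begin{gather*}
K_h(x,z)=h^{-d}\langle\dist(x,z)/h\rangle^{-d-5},\\
\Sigma_x=\{\exp_x(hy):1<y_1<2,\ hy\in\supp\zeta_0\},\\
e=\sum_{j\leq k+2d+4}\big(|\nabla_h^j(\Delta_h+1)V|+h|\nabla_h^jV|\big).
\end{gather*}
By Lemma \ref{ext}, $\|e\|_{L^2(\tO)}\lesssim\Theta$.

We claim that for $z=\exp_x(hy)\in\Sigma_x\cap\Omega$,
\begin{equation}\label{weight}
b_T(x)\lesssim b_T(z)+h\langle y\rangle^4.
\end{equation}
If $z\in B_x$, this follows from (B). Taylor's formula for the distance to the center shows that $B_x$ contains $\{\exp_xw:w_1>C|w|^2\}$, with $C$ uniform. So if $z\notin B_x$, then $|y|^2\gtrsim h^{-1}$ and $h|y|^4\gtrsim h^{-1}\geq T$. This proves the claim.

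Multiply \eqref{point} by $b_T(x)$. Use \eqref{weight} on $\Sigma_x\cap\Omega$, and $b_T(x)\leq T$ in the other terms. Then enlarge $\Sigma_x$ to $\tO$ and integrate in $x$. We obtain
$$\int_\Omega b_T|\nabla_h^kV|^2\lesssim\int_\Omega b_T|\nabla_hV|^2+h+T\|\nabla_hV\|^2_{L^2(\tO\setminus\Omega)}+T\Theta^2.$$
By \eqref{vg} and Lemma \ref{ext}, the right side is $O(T^2\D+T\Theta^2)=O(T\Theta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $(R_{1-\alpha})$ fails, take a sequence \eqref{seq} with $\gamma=1-\alpha$. By \eqref{IQ} and Proposition \ref{ball}, $I(Q)^2\lesssim T\D\Theta^2=o(h\Theta^2)$ for all $Q\in\mathcal Q$. By Proposition \ref{criterion}, this contradicts (GCC).
\end{proof}

\section{Damping estimates for H\"older coefficients}\label{sec6}

Let $a\in\Lambda^s$, $0\leq s<2$. Then (A$_\alpha$) holds with $\alpha=\min(s,1)$. Put $\eps=h^{s-1}$, so that $T=\max(\eps,1)$. Cover $\overline\Omega$ by finitely many closed coordinate cubes contained in $\overline\Omega$. It suffices to estimate the right side of \eqref{IQ} on one of them, which we identify with $[0,1]^d$. All integrals and norms in this section are taken on this cube.

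\begin{lemma}\label{interp}
There exists $C_0$ with the following property. Let $t\geq1$, $0<\rho\leq1$, $N\geq1$, $1\leq j\leq d$, $w\in H^1$ and $\eta\in H^N$. Set
$$Z=\rho^{-2}\int b_t|w|^2+t\|\eta-h\partial_jw\|^2.$$
Then
\begin{align}
\int_{\{b\geq C_0\eps\rho^s\}}b_t|\eta|^2&\lesssim Z+t\rho^{2N}\|\eta\|_N^2,\label{high}\\
\int_{\{b<C_0\eps\rho^s\}}b_t|\eta|^2&\lesssim Z+\eps\rho^{s+1}\|\eta\|_1^2.\label{low}
\end{align}
\end{lemma}
\begin{proof}
If $s=0$, the set in \eqref{high} is empty for $C_0$ large. Let $s>0$, and divide the cube into equal cubes $K$ of side $\ell\in[h\rho/2,h\rho]$. On each of them, $b$ is within $C\eps\rho^s$ of an affine function.

Suppose that $m=\max_Kb\geq C_0\eps\rho^s$. For $C_0$ large the error is at most $m/10$. The affine function is then $O(m)$ on $K$, so its gradient is $O(m/\ell)$. Hence $b\geq m/2$ on a subcube $K'$ of side $c\ell$, where $c=c(d)>0$.

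When $K$ has side $1$, approximation by polynomials of degree less than $N$ and the equivalence of norms on such polynomials give
$$\|\eta\|_{L^2(K)}\lesssim\|\eta\|_{H^{-1}(K')}+\|\partial^N\eta\|_{L^2(K)}.$$
After rescaling, this yields
$$\|\eta\|_{L^2(K)}\lesssim\rho^{-1}\|w\|_{L^2(K')}+\|\eta-h\partial_jw\|_{L^2(K')}+\rho^N\|(h\partial)^N\eta\|_{L^2(K)}.$$
Square, multiply by $\min(m,t)$, and sum over these cubes. Since $\min(m,t)\leq2b_t$ on $K'$, we get \eqref{high}.

For \eqref{low} we may assume that $w$ and $\eta$ are real. The left side is at most
$$\rho^{-2}\int b_tw^2+\min(t,C_0\eps\rho^s)\int_{\{|w|\leq\rho|\eta|\}}\eta^2.$$
By Lemma \ref{sublevel} in the variable $x_j/h$ and Fubini's theorem, the last integral is $O(\rho\|\eta\|_1^2+\|\eta-h\partial_jw\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (1)]
Suppose that $(R_\gamma)$ fails for every $\gamma<2-s$. A diagonal choice gives one sequence satisfying \eqref{seq} for all these $\gamma$, that is, $\D\leq h^{3-s-o(1)}$. Then \eqref{TD} holds, and $T^2\D\lesssim\eps h^{c_1}$ for some $c_1>0$. Let
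$$E_k=\sum_{1\leq j\leq k}\int b_T|(h\partial)^jv|^2.$$
By \eqref{vg}, $E_1\lesssim\eps h^{c_1}$. Assume that $E_k\lesssim\eps h^{c_k}$. Apply Lemma \ref{interp} with $t=T$, $\rho=h^{c_k/3}$, $w$ a component of $(h\partial)^kv$, $\eta=h\partial_jw$, and $N$ large. This gives $E_{k+1}\lesssim\eps h^{c_{k+1}}$ with $c_{k+1}=c_k/3$. Since $v=g-\Delta_hv$, we also have $\int b_T|v|^2\lesssim T^2\D+E_2$.

By \eqref{IQ}, for each $Q\in\mathcal Q$ there is thus $c>0$ such that
$$I(Q)^2\lesssim\D\eps h^c\leq h^{2+c-o(1)}=o(h^2).$$
As $\Theta\geq h^{1/2}$, Proposition \ref{criterion} contradicts (GCC).
\end{proof}

The second part involves a critical width $r_*$ and a critical height $\beta$, which will reappear in the examples. Set
\begin{equation}\label{param}
r_*=\begin{cases}h^{1/2}&\text{if }s\leq2/3,\\ h^{(2-s)/(2+s)}&\text{if }s\geq2/3,\end{cases}\qquad\beta=h^{s-1}r_*^s,
\end{equation}
and write $\beta_-=\min(\beta,1)$, $\beta_+=\max(\beta,1)$. Then $\beta\leq1$ exactly when $s\geq2/3$, and direct computation gives
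\begin{equation}\label{rel}
\beta_-r_*^2=h,\qquad r_*/\beta_+=h^{\gamma(s)},\qquad\beta r_*=h^{1-\gamma(s)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3} (2)]
Let $\gamma=\gamma(s)$, and note that $\gamma\geq\frac32(1-\alpha)$. Suppose that \eqref{seq} holds, and let $Q\in\mathcal Q'$. Then
$$|Qv|+|\nabla_hQv|\lesssim|(h\partial)^2v|+|\nabla_hv|+h|v|.$$
By \eqref{IQ} and \eqref{vg}, the last two terms contribute $O(T^2\D^2+T\D h^2)=o(h^2)$ to $I(Q)^2$. It is therefore enough to prove that
\begin{equation}\label{goal}
\int b_T|\eta|^2\lesssim h^{1-\gamma},\qquad\eta=h^2\partial_i\partial_jv.
\end{equation}
Indeed, this gives $I(Q)=o(h)$, which contradicts (M) by Proposition \ref{criterion}.

We apply Lemma \ref{interp} with $w=h\partial_iv_t$. By \eqref{vt}, $Z\lesssim t^2\rho^{-2}\D$ whenever $\rho\leq r_t$. Below, $\rho$ is always at most a fixed positive power of $h$, so $t\rho^{2N}\leq h^2$ for $N$ large. We have $\beta_+\leq T$, $r_*\leq r_{\beta_+}$, and
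\begin{equation}\label{dyadic}
b_T\leq b_{\beta_+}+2\sum_tb_t\mathbf 1_{\{b>t\}},
\end{equation}
where $t$ runs over the numbers $2^l\beta_+<T$, $l\geq0$.

For the first term take $t=\beta_+$ and $\rho=r_*$. By \eqref{high}, \eqref{low} and \eqref{rel},
$$\int b_{\beta_+}|\eta|^2\lesssim h^{-2\gamma}\D+\beta r_*+h^2\lesssim h^{1-\gamma}.$$

The sum in \eqref{dyadic} is empty unless $0<s<1$. In that case take $\rho=c\min(r_t,h^{(1-s)/2})$. Since $\eps r_t^s=t$, we have $C_0\eps\rho^s\leq t$ for $c$ small, so only \eqref{high} is needed:
$$\int_{\{b>t\}}b_t|\eta|^2\lesssim\big(t^2r_t^{-2}+t^2h^{s-1}\big)\D+h^2.$$
The ratio $t/r_t$ is proportional to $t^{1-1/s}$, so it decreases geometrically. Hence
$$\sum_tt^2r_t^{-2}\lesssim(\beta_+/r_*)^2=h^{-2\gamma},\qquad\sum_tt^2h^{s-1}\lesssim h^{3(s-1)}\leq h^{-2\gamma}.$$
There are $O(|\log h|)$ terms, and \eqref{goal} follows.
\end{proof}

\section{Construction of quasi-modes}\label{sec7}

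In this section $\Omega\subset\R^d$. We shall not need to solve the damped equation, thanks to the following duality argument.

\begin{lemma}\label{dual}
Let $y\in H^1_0$, $\|y\|=1$, and $(\Delta_h+1)y=f+\dv_h(b^{1/2}G)$ with $f,G\in L^2$. Then
$$\|(\A-ih^{-1})^{-1}\|\geq ch\big(\|f\|+\|G\|^2+\|b^{1/2}\nabla_hy\|^2\big)^{-1},$$
where $c>0$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $K=\|P_h^{-1}\|_{\mathcal L(L^2)}$ and $z=(P_h^*)^{-1}y$. Then $\|z\|\leq K$ and, as in \eqref{diss}, $\|b^{1/2}\nabla_hz\|^2\leq K$. Since $P_hy=-f-\dv_h(b^{1/2}G+ib\nabla_hy)$,
$$1=(P_hy,z)\leq K\|f\|+K^{1/2}\big(\|G\|+\|b^{1/2}\nabla_hy\|\big).$$
We conclude by Lemma \ref{reduction}.
\end{proof}

\subsection{Confinement by thin layers}
Localizing a mode with a coefficient that oscillates in resonance with it is an idea going back to von Neumann and Wigner \cite{NW}. Castro and Zuazua \cite{CZ} used it to disprove observability for H\"older densities. The additional point here is to concentrate the coefficient where the gradient of the mode is small.

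\begin{lemma}\label{layers}
Let $\phi\not\equiv0$ be continuous and supported in $[0,1]$, with $0\leq\phi\leq1$. There exist $N,C\geq1$, depending only on $\phi$ and $d$, with the following property. Let $\beta>0$, $0<r\leq1/20$ and $R\beta_-r^2\geq N$. If $\beta>1$, assume that $\int_0^1\phi^{-1}<\infty$. Then there is a finite sum
$$b(x)=\beta\sum_j\phi\Big(\frac{|x|-z_j}{\ell_j}\Big),\qquad r\leq\ell_j\leq1,$$
with disjoint intervals $[z_j,z_j+\ell_j]\subset(R,2R)$, and there is $y\in H^1(\R^d)$, supported in $\{R\leq|x|\leq2R\}$, such that
$$\|y\|_{L^2}=1,\qquad\|\dv((1+b)\nabla y)+y\|_{L^2}\leq C\frac{r^4}R,\qquad\int b|\nabla y|^2\leq Cr^3\frac{\beta_-}{\beta_+}.$$
\end{lemma}
\begin{proof}
For functions of $z=|x|$, write $y=A\cos\vartheta$ and $(1+b)y'=-A\sin\vartheta$. The equation $\dv((1+b)\nabla y)+y=0$ becomes
\begin{align}
\vartheta'&=1-\frac b{1+b}\sin^2\vartheta-\frac{d-1}z\sin\vartheta\cos\vartheta,\label{phase}\\
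(\log A)'&=\frac b{1+b}\sin\vartheta\cos\vartheta-\frac{d-1}z\sin^2\vartheta.\label{ampl}
\end{align}

\noindent$\bullet$ {\bf Step 1: the layers.}
Let $J=2\lfloor R/60\rfloor$ and $j_0=\lceil100Jr^2\rceil$. For $N$ large, $J\geq R/31$ and $j_0\leq101Jr^2<J/2$. For $j_0\leq j\leq2J-j_0$ put
$$j^*=\min(j,2J-j),\qquad\ell_j=r(J/j^*)^{1/2}\in[r,1/10].$$
Start from $A(R)=1$, $\vartheta(R)=-J\pi$, and construct $b$ and the solution together for increasing $z$. The $j$-th layer begins at the point $z_j$ where
$$\vartheta=j\pi+\ell_j\quad\text{if }j\leq J,\qquad\vartheta=j\pi-3\ell_j\quad\text{if }j>J.$$

Since $R\geq N$ is large, \eqref{phase} gives $|\vartheta'|\leq3/2$. So $|\vartheta-j\pi|\leq1/2$ on the $j$-th layer, and \eqref{phase} then gives $\vartheta'\geq1/2$ everywhere. Consequently, on the $j$-th layer,
\begin{equation}\label{place}
\ell_j\leq\pm(\vartheta-j\pi)\leq3\ell_j,
\end{equation}
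with the sign $+$ for $j\leq J$ and $-$ for $j>J$. In particular the layers are disjoint. We stop when $\vartheta=3J\pi$, which happens at some $z\leq R+8\pi J<2R$.

\noindent$\bullet$ {\bf Step 2: the amplitude.}
The last term of \eqref{ampl} has integral $O(1)$ on $[R,2R]$. By \eqref{place}, the integral of the first term over the $j$-th layer has the sign $\pm$. Its modulus is at most $1$, and at least
$$c\beta_-\ell_j^2=c\beta_-r^2J/j^*\geq2/j^*$$
for $N$ large. Let $A_j$ be the value of $A$ where $\vartheta=j\pi$. Then $A$ is comparable to $A_j$ where $|\vartheta-j\pi|\leq\pi$. If $j$ and $k$ lie on the same side of $J$ and $j_0\leq j^*\leq k^*$, then
$$A_j\lesssim(j^*/k^*)^2A_k.$$
Let $S=\sum_{j=j_0}^{2J-j_0}A_j^2$. Averaging over $k^*\geq J/2$, we get
\begin{equation}\label{tail}
A_j^2\lesssim(j^*/J)^4S/J\qquad\text{for }j_0\leq j^*\leq J/2.
\end{equation}
Since $\ell_j\leq\sqrt2\,r$ for the other indices, it follows that $\sum_jA_j^2\ell_j^3\lesssim r^3S$.

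\noindent$\bullet$ {\bf Step 3: the estimates.}
The region $0\leq\vartheta\leq2J\pi$ contains all the layers, and on it $\int y^2dx\gtrsim R^{d-1}S$. Using $b/(1+b)^2\leq b$ if $\beta\leq1$, and $b/(1+b)^2\leq1/b$ if $\beta>1$, we find
$$\int_{z_j}^{z_j+\ell_j}\frac b{(1+b)^2}\,dz\lesssim\ell_j\frac{\beta_-}{\beta_+}.$$
Together with \eqref{place}, this gives
$$\int b|\nabla y|^2dx\lesssim R^{d-1}\frac{\beta_-}{\beta_+}\sum_jA_j^2\ell_j^3\lesssim r^3\frac{\beta_-}{\beta_+}R^{d-1}S.$$

The two intervals where $\vartheta\leq0$ and $\vartheta\geq2J\pi$ have length comparable to $R$. On them $b=0$, and $A^2\lesssim r^8S/J$ by \eqref{tail}. Cut off $y$ smoothly on these intervals, at scale $R$. The resulting error in the equation is $O(A/R)$ pointwise, so its squared $L^2$ norm is $O(r^8R^{-2}R^{d-1}S)$. It remains to normalize $y$.
\end{proof}

\subsection{Superposition of scales}
We may assume that $\overline B(0,2\rho_0)\subset\Omega$, with $\rho_0\leq1$. Let $a_0\geq0$ be smooth, equal to $0$ on $B(0,\rho_0)$ and to $1$ outside $B(0,2\rho_0)$. The set $\omega=\overline\Omega\setminus\overline B(0,2\rho_0)$ satisfies (GCC). It also satisfies (M), with $X$ compactly supported in $\Omega$ and equal to $x$ near the closed ball.

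For $n\geq1$ let $\rho_n=4^{-n}\rho_0$. We shall choose $h=h_n\leq\rho_n$ and apply Lemma \ref{layers} with $R=\rho_n/h$ and suitable $\beta,r$. Let $b^{(n)}$ and $y^{(n)}$ be the resulting functions, and set
$$a(x)=a_0(x)+\sum_{n\geq1}h_nb^{(n)}(x/h_n).$$
The annuli $\rho_n\leq|x|\leq2\rho_n$ are disjoint, and $a_0$ vanishes on them. Apply Lemma \ref{dual} to the normalization $y$ of $y^{(n)}(\cdot/h)$, with $G=-b^{1/2}\nabla_hy$. We get, with a constant independent of $n$,
\begin{equation}\label{lower}
\|(\A-ih^{-1})^{-1}\|\gtrsim h\Big(\frac{r^4}R+r^3\frac{\beta_-}{\beta_+}\Big)^{-1},\qquad h=h_n.
\end{equation}

We next examine the regularity of $a$. The function $a-a_0$ is a sum of bumps with disjoint supports, of the form
$$B(x)=h\beta\,\phi\big((|x|-hz_j)/\ell\big),\qquad hr\leq\ell\leq h\leq hz_j.$$
If $\phi$ is smooth and $h\beta\leq\ell\varpi(\ell)$, then $|\nabla B|\lesssim\varpi(\ell)$ and $|\nabla^2B|\lesssim\varpi(\ell)/\ell$. By concavity,
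$$|\nabla B(x)-\nabla B(x')|\lesssim\varpi(\ell)\min(1,|x-x'|/\ell)\leq\varpi(|x-x'|).$$
The series then converges in $C^1$. At most two bumps contribute to each difference, so $a\in C^{1,\varpi}$. In the same way, if $h\beta\leq\ell^s$ for all the bumps and $\phi\in\Lambda^s(\R)$, with $\phi$ smooth when $s>1$, then $a\in\Lambda^s$.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1} and Remark \ref{examples}, (2) implies (1). If (2) fails, then $\varpi(t)/t\to\infty$ as $t\to0$, by concavity. Take $\phi$ smooth and
$$r=\frac{\rho_n}{20n},\qquad\beta=\frac N{Rr^2}=\frac{Nh}{\rho_nr^2}.$$
For $h=h_n$ small enough, $\beta\leq1$ and $h\beta\leq hr\,\varpi(hr)$. Hence $a\in C^{1,\varpi}$. The bracket in \eqref{lower} is at most $(N+1)r/R\lesssim h/n$. So $\|(\A-ih_n^{-1})^{-1}\|\gtrsim n$, and the decay is not exponential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4} (1)]
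Take $\phi$ smooth if $s\geq2/3$, and $\phi(z)=(z(1-z))_+^{2/3}$ if $s<2/3$. Let $r_*$ and $\beta$ be given by \eqref{param}, and put $r=(N/\rho_n)^{1/2}r_*$. By \eqref{rel}, $R\beta_-r^2=N$, and $r\leq1/20$ for $h$ small. Since $h\beta=(hr_*)^s\leq(hr)^s$, we have $a\in\Lambda^s$.

By \eqref{rel} and the inequality $r_*^4\leq h^{\gamma(s)}$, the bracket in \eqref{lower} is at most $C_nh^{1+\gamma(s)}$, with $C_n$ independent of $h$. Hence
$$\|(\A-ih_n^{-1})^{-1}\|\gtrsim C_n^{-1}h_n^{-\gamma(s)}.$$
We choose $h_n$ so small that $nC_n\theta(1/h_n)\leq1$.
\end{proof}

\subsection{Power-like coefficients}
For $\alpha=0$, the following example is due to Burq and Sun \cite{BS2}.

\begin{proof}[Proof of Theorem \ref{thm4} (2)]
A dilation only multiplies $a$ by a constant, so we may take $x_0=0$ and $\rho=1$. Let $Y$ be a real spherical harmonic of degree $m$, normalized in $L^2(\mathbb S^{d-1})$. Let $y$ be the first normalized Dirichlet eigenfunction of the unit ball with angular part $Y$, extended by $0$, and let $h^{-2}$ be its eigenvalue. Then $h^{-1}$ is the first positive zero of the Bessel function $J_{m+d/2-1}$, so $hm\to1$ as $m\to\infty$.

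By Rellich's identity, we can choose the sign of $y$ so that $h\partial_{|x|}y=\sqrt2\,Y$ on the unit sphere. Thus
$$(\Delta_h+1)y=-\sqrt2\,hY\delta_{\mathbb S^{d-1}},\qquad b^{1/2}\nabla y=0.$$
Let $k=m+d-2$, so that $|x|^{-k}Y$ is harmonic away from $0$. Let $\zeta_0\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,3/2)$, and set
$$\tau=\frac{\sqrt2}k\,\zeta_0\mathbf 1_{\{|x|>1\}}\nabla(|x|^{-k}Y).$$
Its radial component on the unit sphere is $-\sqrt2\,Y$. Therefore $(\Delta_h+1)y=f+\dv_h\tau$, with $\|f\|\lesssim(2/3)^k$. Since $\|\nabla_{\mathbb S^{d-1}}Y\|_{L^2}^2=mk\leq k^2$,
$$\int_{\{|x|>1\}}\frac{|\tau|^2}b\lesssim h\int_1^2z^{-2k}(z-1)^{-\alpha}dz\lesssim hk^{\alpha-1}\lesssim h^{2-\alpha}.$$
Lemma \ref{dual} gives $\|(\A-ih^{-1})^{-1}\|\gtrsim h^{\alpha-1}$.
\end{proof}

\appendix
\section{Some elementary inequalities}

\begin{lemma}\label{slab}
For all $k,N\geq0$ and all $W\in C_c^\infty(\R^d)$,
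$$|\partial^kW(0)|^2\lesssim\int_{\{1<y_1<2\}}\frac{|\nabla W|^2}{\langle y\rangle^N}\,dy+\sum_{j\leq k+2d+2}\int_{\R^d}\frac{|\partial^j(\Delta+1)W|^2}{\langle y\rangle^N}\,dy.$$
\end{lemma}
\begin{proof}
We construct a Schwartz function $\kappa$, supported in $\{-2<y_1<-1\}$, with $\widehat\kappa=1$ on the unit sphere. Let $0\leq\varphi\in C_c^\infty((-\frac74,-\frac54))$, $\varphi\not\equiv0$. For complex $|z|<2$, the number $e^{-3iz/2}\widehat\varphi(z)$ has positive real part. So we can write
$$1/\widehat\varphi(z)=G_0(z^2)+zG_1(z^2),$$
with $G_0,G_1$ holomorphic in the disc of radius $4$. Write $\xi=(\xi_1,\xi'')$, let $\zeta_1\in C_c^\infty(\{|\xi''|<2\})$ equal $1$ for $|\xi''|\leq1$, and define
$$\widehat\kappa(\xi)=\widehat\varphi(\xi_1)\big(G_0(1-|\xi''|^2)+\xi_1G_1(1-|\xi''|^2)\big)\zeta_1(\xi'').$$
Then $\kappa$ has the required properties.

The function
$$\widehat{\kappa_1}(\xi)=\frac{1-\widehat\kappa(\xi)}{(1-|\xi|^2)(1+|\xi|^2)^d}$$
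is smooth, and it is integrable together with all its derivatives. Hence $\kappa_1$ is bounded and rapidly decreasing, and
$$W=\kappa*W+\kappa_1*(1-\Delta)^d(\Delta+1)W.$$
For $k\geq1$, differentiate this identity, leaving exactly one derivative on $W$ in the first term, and apply the Cauchy-Schwarz inequality. For $k=0$, use $W=(\Delta+1)W-\Delta W$, the case $k=2$ and the Sobolev embedding.
\end{proof}

\begin{lemma}\label{sublevel}
Let $I$ be a bounded interval of length at least $1$, let $w,\eta\in H^1(I)$ be real, and let $\rho>0$. Then
$$\int_{\{|w|\leq\rho|\eta|\}}\eta^2\leq C\big(\rho\|\eta\|_{H^1(I)}^2+\|\eta-w'\|_{L^2(I)}^2\big),$$
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Put $y=w/(\rho\eta)$ and $H(w,\eta)=\rho\eta^2\arctan y$. Then
$$\partial_wH=\frac\eta{1+y^2},\qquad\partial_\eta H=\rho\eta\Big(2\arctan y-\frac y{1+y^2}\Big).$$
So $H$, extended by $0$ for $\eta=0$, is $C^1$ on $\R^2$. Integrating the derivative of $H(w,\eta)$ over $I$, we get
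$$\int_{\{\eta\neq0\}}\frac{\eta w'}{1+y^2}\leq C\rho\Big(\|\eta\|_{L^\infty}^2+\int_I|\eta\eta'|\Big)\leq C\rho\|\eta\|_{H^1(I)}^2.$$
To conclude, use $2\eta w'\geq\eta^2-(\eta-w')^2$, and note that $1+y^2\leq2$ where $|w|\leq\rho|\eta|$.
\end{proof}

\end{document}
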